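# Inference for Generalized Grenander-type Estimators without Flatness Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cattaneo, Jansson and Nagasawa (2024) showed that a reshaped bootstrap consistently estimates the distribution of a generalized Grenander-type estimator. They require the monotone function to be smooth, and their adaptive implementation requires a known bound on the order of its first non-vanishing derivative. We remove these restrictions by multiplying the estimation error by the vertical gap between the cumulative estimator and its greatest convex minorant. Whatever the local shape of the function, the absolute value of this product is asymptotically dominated by an exponential variable, and the bound is attained. This gives a closed-form confidence interval that is uniformly valid over monotone functions equicontinuous at the point of interest. In Gaussian regression it is valid for every sample size and every monotone function, and its length has the best possible order. A bootstrap that does not estimate the mean function reproduces the exponential bound. A second bootstrap is consistent under flatness of unknown order, which may be non-integer, infinite, or different on the two sides. No method is consistent for all monotone functions.

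## 1. Introduction

Many estimators of a monotone function are slopes of the greatest convex minorant (GCM) of a cumulative estimator. Westling and Carone (2020) developed a common limit theory for these generalized Grenander-type estimators, covering density, regression and hazard estimation with censoring and covariates.

Inference is difficult because both the rate of convergence and the limit distribution depend on how flat the function is at the point of interest (Wright, 1981; Anevski and Hössjer, 2006). The nonparametric bootstrap fails even when the flatness is known (Kosorok, 2008; Sen, Banerjee and Woodroofe, 2010). Cattaneo, Jansson and Nagasawa (2024), henceforth CJN, restored consistency by inserting an estimated mean function into the bootstrap. Their Theorem 1 concerns a fixed function whose first non-vanishing derivative has finite order $q$. When $q$ is unknown, their estimator of the mean function needs a known $\bar q\ge q$ and smoothness of order greater than $\bar q$.

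Other methods based on these estimators also restrict the local shape. The pivots of Banerjee and Wellner (2001) and Deng, Han and Zhang (2021) have critical values that depend on $q$. Mallick, Sarkar and Kuchibhotla (2023) obtained limit theory for isotonic regression with general convex mean functions and triangular arrays. Their intervals need no bound on $q$, but require a limit with median zero, which they establish under local symmetry. Intervals valid for all monotone functions have been built from other statistics. The closest work is Cai, Low and Xia (2013), who use dyadic one-sided averages in Gaussian models and attain the optimal expected length up to a constant. Related confidence bands are given by Dümbgen (2003) and Doss and VandenBerg (2026).

We show that the Grenander-type estimator itself supports inference with no flatness condition, and we find the sharp critical value. Let $\hat D_n$ be the vertical distance from the cumulative estimator to its GCM at the point of interest, and let $\hat\sigma^2$ estimate the local noise variance. The interval

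$$
\mathsf{CI}_n=\Big[\hat\theta_n-\frac{\hat\sigma^2\log(1/\alpha)}{2n\hat D_n},\ \hat\theta_n+\frac{\hat\sigma^2\log(1/\alpha)}{2n\hat D_n}\Big]\tag{1}
$$

has asymptotic coverage at least $1-\alpha$, uniformly over the local shape. Coverage tends to exactly $1-\alpha$ when, for instance, one side of the function is flatter than the other. For regularly varying and infinitely flat functions, we also construct a consistent bootstrap. It gives exact limiting coverage and, when the rate can be extrapolated, the conclusion of CJN's Theorem 1 without $\bar q$ or any derivative.

The main technical result is an inequality for Brownian motion with an arbitrary non-negative mean (Lemma A.2). To our knowledge it is new. For driftless Brownian motion on a half-line, its equality case can be deduced from the joint density of slope and gap in Ouaki and Pitman (2022), which builds on Groeneboom (1983). The gap has been studied for its own sake by Wang (1994) and Lopuhaä and Musta (2018). Normalizing by a feature of the fit follows Deng, Han and Zhang (2021), who use the block length. Our second bootstrap is a version of the rescaled or numerical bootstrap (Dümbgen, 1993; Hong and Li, 2020), and our rate correction adapts an idea of Bertail, Politis and Romano (1999).

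Section 2 describes the setup, Section 3 states the main result, Section 4 treats implementation, and Section 5 gives examples. Appendix A states the technical results and Appendix B contains all proofs.

### 1.1 Notation and Definitions

A *diagram* is a subset of the plane containing the origin. Let $H(t)$ be the supremum of $ta-b$ over its points $(a,b)$. The line $a\mapsto ta-d$ lies below the diagram if and only if $d\ge H(t)$. Hence the GCM equals $-\inf H$ at zero, and its left derivative there is the smallest minimizer of $H$. We call $\inf H$ the *gap* and this minimizer the *slope*. The map $(a,b)\mapsto(a,b+ca)$ adds $c$ to the slope and preserves the gap. The map $(a,b)\mapsto(a/h,kb)$ multiplies the slope by $kh$ and the gap by $k$.

Let $\mathcal M$ be the set of convex $m:\mathbb R\to[0,\infty]$ that vanish at zero, are finite near zero, and are not identically zero. We write $m_n\to m$ for pointwise convergence, except possibly at the endpoints of $\{m<\infty\}$. We call $m\in\mathcal M$ *flat* if it vanishes on a half-line or on the interior of $\{m<\infty\}$.

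Throughout, $\mathbb B$ is a standard two-sided Brownian motion and $\mathrm{id}$ is the identity map. The symbol $\rightsquigarrow$ denotes weak convergence, locally uniform for processes. The bootstrap probability is $\mathbb P^*$, and $\rightsquigarrow_{\mathbb P}$ denotes conditional weak convergence in probability (van der Vaart and Wellner, 1996). Processes $E_n$ are *dominated by* $m_n$ if, for every $\epsilon>0$,

$$
\lim_{K\to\infty}\limsup_{n}\mathbb P\Big[\sup_{|v|\ge K,\ m_n(v)<\infty}\frac{|E_n(v)|}{|v|+m_n(v)}>\epsilon\Big]=0 .
$$

## 2. Setup

The parameter is $\theta_0(\mathsf x)$, where $\theta_0$ is non-decreasing on an interval $I$. Given an increasing function $\Phi_0$, let $\Gamma_0(x)=\int_{\mathsf x}^x\theta_0\,d\Phi_0$. Estimators $\hat\Gamma_n$ and $\hat\Phi_n$ are available, and all four functions are shifted to vanish at $\mathsf x$. For an interval $J\subseteq I$, let $\hat\theta_n$ and $\hat D_n$ be the slope and gap of

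$$
\{(\hat\Phi_n(x),\hat\Gamma_n(x)):x\in J\}.
$$

The usual choice is $J=I$. If $\hat\Phi_n$ is continuous and strictly increasing, $\hat\theta_n$ is the left derivative of the GCM of $\hat\Gamma_n\circ\hat\Phi_n^{-1}$. If it is an empirical distribution function, the diagram is the cumulative sum diagram. We take (1) to be $\mathbb R$ when $\hat D_n=0$. Write $\iota_x(X)=1(X\le x)-1(X\le\mathsf x)$.

**Example 1 (Monotone Density Estimation).** Let $X_1,\dots,X_n$ be i.i.d. with density $\theta_0$ on a bounded interval $I$. With $\hat\Phi_n(x)=\Phi_0(x)=x-\mathsf x$ and $\hat\Gamma_n(x)=n^{-1}\sum_i\iota_x(X_i)$, the slope is the Grenander estimator.

**Example 2 (Monotone Regression Estimation).** Let $(X_i,Y_i)$ be i.i.d. with $\theta_0(x)=\mathbb E[Y|X=x]$. Suppose $X$ takes values in $I$ and has a continuous, strictly increasing distribution function $F_0$ there. Take $\Phi_0=F_0-F_0(\mathsf x)$, $\hat\Phi_n(x)=n^{-1}\sum_i\iota_x(X_i)$ and $\hat\Gamma_n(x)=n^{-1}\sum_iY_i\iota_x(X_i)$. With $J=I$, the slope is the isotonic least squares estimator, and $n\hat D_n$ is the sum of the isotonic residuals over $X_i\le\mathsf x$.

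To obtain uniform statements, we allow the distribution of the data and $J$ to depend on $n$.

**Assumption A.**

- (A1) $\theta_0$ is non-decreasing and bounded on $I$.
- (A2) $\Phi_0$ is bounded, continuous and strictly increasing, and $\Phi_0(I)\supseteq[-\delta,\delta]$ for a fixed $\delta>0$.
- (A3) $\hat\Gamma_n$ and $\hat\Phi_n$ are bounded, $\hat\Phi_n$ is non-decreasing, and $J$ is non-random with $\mathsf x$ in its interior.

Relabeling $x$ by $\Phi_0(x)$ leaves the diagram unchanged, so from now on $\mathsf x=0$ and $\Phi_0=\mathrm{id}$. The mean function

$$M(x)=\int_0^x\{\theta_0(u)-\theta_0(0)\}\,du$$

is convex and non-negative. In place of a flatness exponent, we use the scale at which $M$ balances the noise of a sample of size $s\ge0$:

$$
h_s=\sup\{h>0:\ \pm h\in J,\ s[M(h)\vee M(-h)]^2\le h\},\qquad r_s=\sqrt{sh_s}.
$$

Let $M_s(v)=\sqrt{s/h_s}\,M(h_sv)$ if $h_sv\in J$, and $M_s(v)=\infty$ otherwise. In particular, $h_0$ is the distance from zero to the nearer end of $J$, and $M_0$ takes only the values $0$ and $\infty$. Under CJN's conditions, $r_n\asymp n^{q/(1+2q)}$ and $M_n(v)\to|v|^{q+1}$. In general $M_n$ need not converge, but the following holds.

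**Lemma 1.** *Under Assumption A, $M_s(v)\vee M_s(-v)$ is at most $v$ for $0<v<1$ and at least $v$ for $v>1$. Every sequence of such functions has a subsequence converging to an element of $\mathcal M$.*

## 3. Bootstrap-Assisted Distributional Approximation

We base inference on

$$
T_n=2n\hat D_n\{\hat\theta_n-\theta_0(0)\}.
$$

Let $(\hat\Gamma_n^*,\hat\Phi_n^*)$ be bounded bootstrap versions of $(\hat\Gamma_n,\hat\Phi_n)$ that vanish at zero, and put $\hat N_n^*=\hat\Gamma_n^*-\hat\Gamma_n-\hat\theta_n(\hat\Phi_n^*-\hat\Phi_n)$. For $\lambda_n\in[0,1)$, define

$$
\tilde\Gamma_n^*=\hat N_n^*+\hat\theta_n\hat\Phi_n+\lambda_n(\hat\Gamma_n-\hat\theta_n\hat\Phi_n).
$$

The last term takes the place of CJN's estimated polynomial. Let $\tilde\theta_n^*$ and $\tilde D_n^*$ be the slope and gap of $\{(\hat\Phi_n(x),\tilde\Gamma_n^*(x)):x\in J\}$, and set $T_n^*=2n\tilde D_n^*(\tilde\theta_n^*-\hat\theta_n)$.

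### 3.1 Heuristics

After localization, the diagram resembles the graph of $m+\sigma\mathbb B$ for some $m\in\mathcal M$. Write $\vartheta(m)$ and $D(m)$ for the slope and gap of this graph. Localization multiplies the slope by $\sqrt{nh}$ and the gap by $\sqrt{n/h}$, so the unknown $h$ cancels from $T_n$.

The unknown shape can be handled too. Take $\sigma=1$ and define

$$
A_\pm(t)=\sup_{\pm v\ge0}\{tv-m(v)-\mathbb B(v)\}.\tag{2}
$$

The increasing curve $A_+$ crosses the decreasing curve $A_-$ at $(\vartheta,D)$, which is a form of the switch relation (Groeneboom, 1985). Let $\tau$ solve $\tau A_+(\tau)=c$. Then $\vartheta D>c$ exactly when $A_-(\tau)>c/\tau$.

Now $\tau$ depends only on the right half of $\mathbb B$, and $A_-$ only on the left half. Since $m\ge0$, $A_-(t)$ is at most the maximum of a Brownian motion with drift $-t$, which exceeds $d$ with probability $e^{-2td}$. At $t=\tau$ and $d=c/\tau$ this equals $e^{-2c}$, whatever the value of $\tau$. A change of measure then shows that the two tails together obey the same bound as one.

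### 3.2 Main result

For a sequence $s=s_n\in[0,n]$, write $h=h_s$ and define, for $hv\in I$,

$$
\hat G_n^s(v)=\sqrt{n/h}\,\{\hat\Gamma_n(hv)-\theta_0(0)\hat\Phi_n(hv)-M(hv)\},
$$

$$
\hat L_n^s(v)=\hat\Phi_n(hv)/h,\qquad \hat G_n^{s,*}(v)=\sqrt{n/h}\,\hat N_n^*(hv).
$$

The constant $\sigma>0$ below is the same for every $s$.

**Assumption B($s$).** $h_s\to0$, and:

- (B1) $\hat G_n^s\rightsquigarrow\sigma\mathbb B$ and $\hat L_n^s\rightsquigarrow\mathrm{id}$.
- (B2) $\hat G_n^s$ and $\hat L_n^s-\mathrm{id}$ are dominated by $M_s$.

**Assumption B\*($s$).** B($s$) holds, $\hat G_n^{s,*}\rightsquigarrow_{\mathbb P}\sigma\mathbb B$, and $\hat G_n^{s,*}$ is dominated by $M_s$.

The requirement $h_n\to0$ holds for every fixed $\theta_0$ that is not constant near zero. It holds for all $\theta_0$ if $J$ shrinks to zero, however slowly. The remaining conditions concern the noise and are verified in Section 4.2.

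When $\Phi_0$ is strictly increasing, CJN's Assumptions A and B imply B($n$) with $J=I$. Their weak convergence conditions give (B1). Where $|h_nv|$ is below a small constant, $M_n(v)\gtrsim|v|^{q+1}$, so their moment bound, summed over dyadic shells, and their local rate for $\hat\Phi_n$ give (B2). Elsewhere $M_n\gtrsim\sqrt{n/h_n}$, and their uniform consistency conditions suffice.

The next assumption is used only in the last part of the theorem.

**Assumption C.** The distribution of the data and $J$ do not depend on $n$. As $s\to\infty$, $M_s\to m$ for some $m\in\mathcal M$ with $m(v)=o(|v|)$ as $v\to0$.

**Theorem 1.** *Suppose Assumptions A and B($n$) hold.*

*(i) The variables $r_n\{\hat\theta_n-\theta_0(0)\}$, $n\hat D_n/r_n$ and $r_n/(n\hat D_n)$ are $O_{\mathbb P}(1)$, and*

$$
\sup_t\big|\mathbb P[r_n\{\hat\theta_n-\theta_0(0)\}\le t]-\mathbb P[\vartheta(M_n)\le t]\big|\to0,
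$$

$$
\sup_t\big|\mathbb P[T_n\le t]-\mathbb P[2\vartheta(M_n)D(M_n)\le t]\big|\to0 .
$$

*(ii) We have*

$$
\limsup_n\,\sup_{c\ge0}\big\{\mathbb P[|T_n|>\sigma^2c]-e^{-c}\big\}\le0 .\tag{3}
$$

*If every limit point of $M_n$ is flat, then $|T_n|/\sigma^2$ converges to the standard exponential distribution.*

*(iii) If $\lambda_n=0$ and B\*($0$) holds, then $|T_n^*|/\sigma^2$ converges conditionally, in probability, to the standard exponential distribution. Consequently,*

$$
\sup_t\big\{\mathbb P[|T_n|>t]-\mathbb P^*[|T_n^*|>t]\big\}\le o_{\mathbb P}(1).
$$

*(iv) If $\lambda_n\to0$, $s=n\lambda_n^2\to\infty$, and Assumptions B\*($s$) and C hold, then*

$$
\sup_t\big|\mathbb P^*[T_n^*\le t]-\mathbb P[T_n\le t]\big|=o_{\mathbb P}(1).\tag{4}
$$

*If also $\hat\rho_n$ is a statistic with $\hat\rho_n\sqrt{h_n/h_s}\to_{\mathbb P}1$, then*

$$
\sup_t\big|\mathbb P^*[\hat\rho_n(\tilde\theta_n^*-\hat\theta_n)\le t]-\mathbb P[\hat\theta_n-\theta_0(0)\le t]\big|=o_{\mathbb P}(1).\tag{5}
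$$

Part (i) extends CJN's limit law to arbitrary local shapes. For isotonic regression it is close to the limit theorem of Mallick, Sarkar and Kuchibhotla (2023).

By (i) and (ii), if $\hat\sigma^2\to_{\mathbb P}\sigma^2$, then $\mathsf{CI}_n$ has limiting coverage at least $1-\alpha$ and length of order $1/r_n$ in probability. The constant $\log(1/\alpha)$ cannot be lowered. By (iii), the bootstrap $(1-\alpha)$-quantile of $|T_n^*|$ may replace $\hat\sigma^2\log(1/\alpha)$, so no formula for $\sigma^2$ is needed.

The bound (3) may be conservative when the limit of $M_n$ is not flat. Under (iv), inverting the bootstrap quantiles of $T_n^*$ gives limiting coverage exactly $1-\alpha$. Display (5) is the conclusion of CJN's Theorem 1 for our bootstrap. It uses noise conditions at the coarser scale $h_s$, much as their implementation does. Theorem 3 in Appendix A shows that no method can satisfy (4) or (5) without some restriction such as Assumption C.

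## 4. Implementation

Parts (iii) and (iv) require a bootstrap satisfying B\*. Part (iv) also requires $\lambda_n$ and, for (5), $\hat\rho_n$.

### 4.1 Mean Function and Rate

The next lemma shows that the single choice $\lambda_n=1/\log n$ serves a wide range of functions.

**Lemma 2.** *Suppose Assumption A holds, with the distribution and $J$ fixed. Suppose that one of the following holds as $u\downarrow0$:*

*(a) $|\theta_0(\pm u)-\theta_0(0)|=\{c_\pm+o(1)\}u^q\ell(u)$, where $q\in(0,\infty)$, $c_\pm\ge0$, $c_+\vee c_-=1$, and $\ell$ is slowly varying;*

*(b) $|\theta_0(\pm u)-\theta_0(0)|=\exp[-\{c_\pm+o(1)\}u^{-a}]$, where $a,c_\pm>0$.*

*Then $h_s\to0$ as $s\to\infty$, and Assumption C holds. The limit $m$ is flat in case (b), and in case (a) if $c_+c_-=0$. Moreover, with $\lambda_n=1/\log n$,*

$$
h_n\,h_{n\lambda_n^4}\big/h_{n\lambda_n^2}^2\to1\tag{6}
$$

*in case (b), and in case (a) if $\ell(u)$ is proportional to a real power of $\log(1/u)$.*

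CJN's functions fall under (a), with $q$ odd, $c_\pm=1$ and $\ell$ constant. Different orders of flatness on the two sides correspond to $c_+c_-=0$.

To construct $\hat\rho_n$, let

$$\hat d_n(\lambda)=\inf\{d>0:\mathbb E^*[\tilde D_n^*/(\tilde D_n^*+d)]\le1/2\},$$

where the bootstrap is run with parameter $\lambda$.

**Lemma 3.** *Suppose the conditions for (4) hold, $n\lambda_n^4\to\infty$, and B\*($n\lambda_n^4$) and (6) hold. Then (5) holds with $\hat\rho_n=\hat d_n(\lambda_n^2)/\hat d_n(\lambda_n)$.*

### 4.2 Bootstrapping

Under random sampling, a Gaussian multiplier bootstrap suffices.

**Assumption D.**

- (D1) There are i.i.d. pairs $(X_i,U_i)$ such that, for $x\in I$,
$$\hat\Gamma_n(x)-\theta_0(0)\hat\Phi_n(x)-M(x)=\frac1n\sum_{i=1}^n\{U_i\iota_x(X_i)-\mathbb E[U_i\iota_x(X_i)]\}.$$
Either $\hat\Phi_n=\mathrm{id}$, or $\hat\Phi_n(x)=n^{-1}\sum_i\iota_x(X_i)$ has mean $x$.
- (D2) On $I$, $X$ has a density $f$, and $f$ and $\mathbb E[U^4|X=\cdot\,]$ are bounded uniformly in $n$. Whenever $x_n\to0$, we have $f(x_n)\mathbb E[U^2|X=x_n]\to\sigma^2>0$ and $\theta_0(x_n)-\theta_0(0)\to0$. Also, $nh_0\to\infty$.
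- (D3) $\hat N_n^*(x)=n^{-1}\sum_i\xi_i\hat U_i\iota_x(X_i)$, where the $\xi_i$ are i.i.d. standard normal and independent of the data, and the statistics $\hat U_i$ satisfy $\max_i|\hat U_i-U_i|=o_{\mathbb P}(1)$.

**Lemma 4.** *Under Assumptions A, (D1) and (D2), $r_n\to\infty$, and B($s$) holds for every sequence $s\in[0,n]$ with $h_s\to0$. If (D3) also holds, so does B\*($s$).*

## 5. Examples

Fix $C<\infty$ and a function $\omega$ with $\omega(0+)=0$. For a class $\mathcal P$ of distributions, we assume $nh_0\to\infty$ and $\sup_{\mathcal P}h_n\to0$. The second condition is automatic if $J$ shrinks to zero. It also holds with $J=I$ for a single function that is not constant near zero.

### 5.1 Monotone Density Estimation

In Example 1, take $\hat U_i=U_i=1$ and $\hat\sigma^2=\hat\theta_n$. With $J=I$, the interval (1) then has no tuning parameter.

**Corollary 1.** *Suppose each member of $\mathcal P$ has a non-decreasing density on $I$ with $\theta_0\le C$, $\theta_0(0)\ge1/C$ and $|\theta_0(x)-\theta_0(0)|\le\omega(|x|)$. Then Assumption D holds for each member, and*

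$$
\liminf_n\,\inf_{\mathcal P}\,\mathbb P[\theta_0(0)\in\mathsf{CI}_n]\ge1-\alpha .\tag{7}
$$

*Equality holds if $J$ shrinks to zero and $\theta_0$ is constant near zero for some member of $\mathcal P$.*

### 5.2 Monotone Regression Estimation

In Example 2, take $U_i=Y_i-\theta_0(0)$ and $\hat U_i=Y_i-\hat\theta_n$, and let $\sigma_0^2(x)=\mathrm{Var}[Y|X=x]$. Let $\hat\sigma^2$ be the average of $\hat U_i^2$ over $X_i\in W_n$, where $W_n\ni0$ is a non-random interval with $\mathbb P[X\in W_n]\to0$ and $n\mathbb P[X\in W_n]\to\infty$. For binary outcomes, including current status data, one may instead use $\hat\sigma^2=\hat\theta_n(1-\hat\theta_n)$.

**Corollary 2.** *Suppose $F_0$ is common to $\mathcal P$, and each member has a non-decreasing $\theta_0$, with $\mathbb E[Y^4|X]\le C$, $\sigma_0^2(0)\ge1/C$ and*

$$|\theta_0(x)-\theta_0(0)|+|\sigma_0^2(x)-\sigma_0^2(0)|\le\omega(|x|).$$

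*Then the conclusions of Corollary 1 hold.*

Stronger conditions on the errors give a bound that needs no asymptotics, no window and no continuity.

**Theorem 2.** *Let $Y_i=\theta_0(X_i)+\varepsilon_i$, where $\theta_0$ is any non-decreasing function and the $X_i$ are fixed interior points of $I$, with at least one on each side of $\mathsf x$. Compute $T_n$ as in Example 2 with $J=I$, and let $c>0$.*

*(a) If the $\varepsilon_i$ are i.i.d. $N(0,\sigma^2)$, then $\mathbb P[|T_n|>\sigma^2c]\le e^{-c}$.*

*(b) If they are independent with $\mathbb E e^{u\varepsilon_i}\le e^{u^2\sigma^2/2}$ for all real $u$, then $\mathbb P[|T_n|>\sigma^2c]\le2e^{-c}$.*

The order $1/r_n$ of the length is the best possible, by the two-point argument behind the benchmark of Cai, Low and Xia (2013). Consider Example 2 with $N(0,\sigma^2)$ errors, $J=I$ and $h_n<h_0$. One of $M(\pm h_n)$ equals $\sqrt{h_n/n}$, say $M(h_n)$, so $\theta_0(h_n)-\theta_0(0)\ge1/r_n$.

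For $\eta\in(0,1]$, raise $\theta_0$ to $\theta_0\vee\{\theta_0(0)+\eta/r_n\}$ on $[0,h_n]$. This preserves monotonicity and, by Pinsker's inequality, moves the law of the sample by at most $\eta/(2\sigma)$ in total variation. Any interval with coverage $1-\alpha$ for all monotone functions therefore has length at least $\eta/r_n$ with probability at least $1-2\alpha-\eta/(2\sigma)$. Our matching upper bound holds in probability, whereas that of Cai, Low and Xia holds in expectation.

## Appendix A. Technical Results

### A.1 Slope and Gap of Brownian Motion with a Non-negative Mean

Here $\sigma=1$. The general case follows by dividing ordinates by $\sigma$, which preserves $\mathcal M$ and flatness.

Let $m:\mathbb R\to[0,\infty]$ vanish at zero, and define $A_\pm$ by (2). These functions are independent, non-negative, convex and lower semi-continuous, with $A_+$ non-decreasing and $A_-$ non-increasing. They are measurable because the suprema may be taken over a countable dense subset of the graph of $m$. Moreover,

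$$
0<A_+(t)<\infty\ \text{ and }\ t'>t\quad\Longrightarrow\quad A_+(t')>A_+(t).\tag{A.1}
$$

Indeed, the objective in (2) is at most $tv-\mathbb B(v)$, so near-maximizers stay away from zero. The mirror statement holds for $A_-$.

**Lemma A.1.** *Let $m\in\mathcal M$ and $\kappa_\pm=\lim_{v\to\infty}m(\pm v)/v$. Almost surely, $A_+$ and $A_-$ are positive and continuous as maps into $[0,\infty]$, and both are finite exactly on $(-\kappa_-,\kappa_+)$. They cross at a single point $\vartheta$, which is the unique minimizer of $A_+\vee A_-$, and $D=A_\pm(\vartheta)\in(0,\infty)$. For fixed $t$, $A_\pm(t)$ has no atom in $(0,\infty)$. The variables $\vartheta$ and $\vartheta D$ have continuous distributions.*

**Lemma A.2 (Exponential Inequality).** *Let $m:\mathbb R\to[0,\infty]$ vanish at zero, and let $\vartheta,D$ be random variables with $A_+(\vartheta)=A_-(\vartheta)=D<\infty$ almost surely. Then*

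$$\mathbb P[|\vartheta|D>c]\le e^{-2c}\qquad\text{for all }c>0.$$

*Equality holds if $m\in\mathcal M$ is flat.*

### A.2 Convergence of Slope and Gap

**Lemma A.3.** *Let $m_n\to m$ in $\mathcal M$ and $V_n=\{m_n<\infty\}$. Let $L_n$ and $G_n$ be random functions that vanish at zero and are bounded on $V_n$, with $L_n$ non-decreasing. Suppose $G_n\rightsquigarrow\sigma\mathbb B$ and $L_n\rightsquigarrow\mathrm{id}$, and that $G_n$ and $L_n-\mathrm{id}$ are dominated by $m_n$. Then the slope and gap of*

$$\{(L_n(v),m_n(v)+G_n(v)):v\in V_n\}$$

*converge jointly in distribution to $(\vartheta(m),D(m))$. If $G_n\rightsquigarrow_{\mathbb P}\sigma\mathbb B$, they also converge conditionally, in probability.*

The proof is unchanged if $V_n$ is replaced by a random subset that, for each $K$, contains $V_n\cap[-K,K]$ with probability tending to one. Data-dependent endpoints bounded away from $\mathsf x$, such as the sample maximum in Example 1, are therefore allowed.

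### A.3 Impossibility of Universal Consistency

**Theorem 3.** *In Example 2, let $X$ be uniform on $J=I=[-1/2,1/2]$, let $\mathsf x=0$, and let the errors be standard normal and independent of $X$. For any statistics $\hat p_n$, there is a fixed non-decreasing Lipschitz function $\theta_0$ for which*

$$\hat p_n-\mathbb P[\hat\theta_n\le\theta_0(0)]\ne o_{\mathbb P}(1).$$

Since $\mathbb P[\hat D_n=0]\to0$ for the function constructed in the proof, the same is true of $\mathbb P[T_n\le0]$.

## Appendix B. Proofs

### B.1 Proof of Lemma A.1

Since $m$ is convex and not identically zero, $\kappa_++\kappa_->0$. We work on the almost sure event where $\mathbb B(v)/v\to0$ as $v\to\infty$, $\inf_{v\ge0}\mathbb B(v)=-\infty$ and $\liminf_{v\downarrow0}\mathbb B(v)/v=-\infty$, and where the same holds for $\mathbb B(-\cdot)$.

Because $m(v)=O(|v|)$ near zero, $A_+(t)>0$ for all $t$. It is finite for $t<\kappa_+$, hence continuous and strictly increasing there by convexity and (A.1). If $\kappa_+<\infty$, then $m(v)\le\kappa_+v$, so $A_+(\kappa_+)=\infty$. In all cases $A_+(t)\to\infty$ as $t\uparrow\kappa_+$. This follows from lower semi-continuity if $\kappa_+<\infty$, and from evaluating the objective at one small $v>0$ otherwise.

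The same arguments apply to $A_-$. Thus $A_+-A_-$ increases continuously from $-\infty$ to $\infty$ on $(-\kappa_-,\kappa_+)$, which gives the claims about the crossing.

Fix $t$ and $d\in(0,\infty)$. If $A_+(t)=d$, then for some rational $\eta>0$ the supremum over $v\ge\eta$ equals $d$. That supremum is $-\mathbb B(\eta)$ plus an independent variable, so it equals $d$ with probability zero. Hence $A_+(t)$, and likewise $A_-(t)$, has no atom in $(0,\infty)$. By independence, $\mathbb P[\vartheta=t]=0$ for every $t$, and so $\mathbb P[\vartheta D=0]=0$.

For $c>0$, define, with $\sup\emptyset=0$,

$$
\tau_+=\sup\{t>0:tA_+(t)\le c\},\qquad \tau_-=\sup\{t>0:tA_-(-t)\le c\}.\tag{B.1}
$$

If $\vartheta D=c$, then $\vartheta=\tau_+$ and $A_-(\tau_+)=c/\tau_+$. Conditionally on the right half of $\mathbb B$, this has probability zero. The case $\vartheta D=-c$ is symmetric. ∎

### B.2 Proof of Lemma A.2

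Define $\tau_\pm$ by (B.1), and let $F=\{0<\tau_+<\infty,\ A_-(\tau_+)>c/\tau_+\}$.

*Step 1: $\{\vartheta D>c\}\subseteq F$.* Suppose $\vartheta D>c$. Then $\vartheta>0$, and $A_+$ is finite on $(-\infty,\vartheta]$. The map $t\mapsto tA_+(t)$ is non-decreasing and continuous on $(0,\vartheta]$, tends to zero at zero, and exceeds $c$ at $\vartheta$. Hence $0<\tau_+<\vartheta$ and $\tau_+A_+(\tau_+)=c$. By (A.1),

$$
c/\tau_+=A_+(\tau_+)<A_+(\vartheta)=A_-(\vartheta)\le A_-(\tau_+).
$$

*Step 2: for fixed $t,d>0$,*

$$
\mathbb P[A_-(t)>d]\le e^{-2td}\,\mathbb P[A_-(-t)>d].\tag{B.2}
$$

Let $Q_\pm$ be the law of Brownian motion on $[0,\infty)$ with drift $\pm t$. For a path $w$, let $S=\inf\{u\ge0:w(u)-m(-u)>d\}$, an optional time. The two probabilities in (B.2) are $Q_-[S<\infty]$ and $Q_+[S<\infty]$.

By the Cameron–Martin formula, the density of $Q_-$ with respect to $Q_+$ up to time $u$ is $e^{-2tw(u)}$. Optional stopping gives

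$$
Q_-[S<\infty]=\mathbb E_{Q_+}\big[e^{-2tw(S)}1(S<\infty)\big].
$$

Since $m\ge0$ and $w$ is continuous, $w(S)\ge d$. This proves (B.2). If $m$ vanishes on the interior of $\{m<\infty\}\cap(-\infty,0]$ and $m\in\mathcal M$, then $w(S)=d$, and (B.2) is an equality.

*Step 3: combining the two tails.* The variable $\tau_+$ is independent of $A_-$. Apply (B.2) conditionally, with $t=\tau_+$ and $d=c/\tau_+$. The map $t\mapsto tA_-(-t)$ is non-decreasing and left-continuous, so for $t>0$ it exceeds $c$ if and only if $t>\tau_-$. Therefore

$$
\mathbb P[\vartheta D>c]\le\mathbb P[F]\le e^{-2c}\,\mathbb P[\tau_-<\tau_+<\infty].\tag{B.3}
$$

Reflecting $v\mapsto-v$ changes the sign of $\vartheta$ and interchanges $\tau_+$ and $\tau_-$. Hence $\mathbb P[\vartheta D<-c]\le e^{-2c}\,\mathbb P[\tau_+<\tau_-<\infty]$. The events $\{\tau_-<\tau_+\}$ and $\{\tau_+<\tau_-\}$ are disjoint, so adding the two bounds proves the inequality.

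*Step 4: equality.* Let $m\in\mathcal M$. On $F$, continuity gives $A_+(\tau_+)=c/\tau_+<A_-(\tau_+)$, so $\vartheta>\tau_+$ and $\vartheta D>c$. The first inequality in (B.3) is thus an equality.

If $m$ vanishes on $(-\infty,0]$, then (B.2) is an equality and $\tau_-=0<\tau_+<\infty$ almost surely. Hence $\mathbb P[\vartheta D>c]=e^{-2c}$. The other half-line is symmetric.

In the remaining flat case, $m$ vanishes inside a bounded interval and is infinite outside it. Then (B.2) and its mirror image are equalities, and $\tau_\pm\in(0,\infty)$. These two variables are independent, and $\mathbb P[\tau_+=t]=\mathbb P[A_+(t)=c/t]=0$ by Lemma A.1. Ties have probability zero, so the two tail probabilities sum to $e^{-2c}$. ∎

### B.3 Proof of Lemma A.3

Let $A_{n,\pm}(t)$ be the supremum of $tL_n(v)-m_n(v)-G_n(v)$ over $v\in V_n$ with $\pm v\ge0$. Let $A^K_{n,\pm}(t)$ be the same supremum restricted to $|v|\le K$. Define $A_\pm$ as in (2) with $\sigma\mathbb B$ in place of $\mathbb B$. Fix $t\in(-\kappa_-,\kappa_+)$. We treat the right side, the left being symmetric.

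*Step 1: compact sets.* Let $f^K(g)=\sup_{0\le v\le K}\{tv-m(v)-g(v)\}$, and define $f_n^K$ likewise with $m_n$. We claim that $f_n^K(g)\to f^K(g)$ for continuous $g$.

Put $b=K\wedge\sup\{v:m(v)<\infty\}$ and take a small $\eta>0$. On $[0,b-\eta]$, the monotone functions $m_n$ converge uniformly to the continuous function $m$. On $[b-\eta,b+\eta]$, monotonicity shows that the objective exceeds its value at $b-\eta$ by at most the oscillation of $tv-g(v)$. On $[b+\eta,K]$, if non-empty, $m_n\to\infty$ uniformly. The last two observations apply to $m$ too, and letting $\eta\downarrow0$ proves the claim.

All these functionals are 1-Lipschitz in the supremum norm, so the convergence is uniform on compact sets of continuous functions. Since $G_n\rightsquigarrow\sigma\mathbb B$ and $L_n\rightsquigarrow\mathrm{id}$, it follows that $A^K_{n,+}(t)=f^K(G_n)+o_{\mathbb P}(1)$.

*Step 2: tails.* There are $\kappa\ge0$ with $\kappa>t$, and $v_0$, such that $m_n(v)\ge\kappa v$ for all $v\ge v_0$ and all large $n$. If $\kappa_+=0$, take $\kappa=0$. Otherwise take $\kappa\in(t\vee0,\kappa_+)$, choose a point of convergence $v_0$ with $m(v_0)>\kappa v_0$, and use convexity.

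Choose $\epsilon\in(0,1)$ with $t+\epsilon<(1-\epsilon)\kappa$, and let $K\ge v_0$. Suppose that

$$|t||L_n(v)-v|+|G_n(v)|\le\epsilon\{v+m_n(v)\}\qquad\text{for all }v\in V_n\cap[K,\infty).$$

Then the objective there is at most $\{t+\epsilon-(1-\epsilon)\kappa\}v<0$. Since $A_{n,+}^K(t)\ge0$, domination gives

$$\lim_{K\to\infty}\limsup_n\mathbb P[A_{n,+}(t)\ne A^K_{n,+}(t)]=0.$$

Also, $f^K(\sigma\mathbb B)\uparrow A_+(t)$ as $K\to\infty$.

Let $\mathbf A_n\in\mathbb R^{\mathbb N}$ list the values of $A_{n,\pm}$ at the rationals in $(-\kappa_-,\kappa_+)$, and define $\mathbf A$ likewise. Steps 1 and 2 give $\mathbf A_n\rightsquigarrow\mathbf A$. In the bootstrap case they give $\mathbf A_n\rightsquigarrow_{\mathbb P}\mathbf A$, because by Markov's inequality an event of small probability has small conditional probability with high probability.

*Step 3: slope and gap.* The function $H_n=A_{n,+}\vee A_{n,-}$ is convex, and $A_{n,+}$ is non-decreasing. If $t_1<t<t_2$ and $H_n(t)<H_n(t_1)\wedge H_n(t_2)$, then the slope and gap $(\vartheta_n,D_n)$ exist and lie in the rectangle

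$$[t_1,t_2]\times[A_{n,+}(t_1),H_n(t)].$$

For an open $O\subseteq\mathbb R^2$, let $U_O$ be the set of lists for which some rational triple satisfies this strict inequality and has its rectangle inside $O$. The set $U_O$ is open. By Lemma A.1, $(\vartheta(m),D(m))\in O$ implies $\mathbf A\in U_O$ almost surely. Hence

$$
\liminf_n\mathbb P[(\vartheta_n,D_n)\in O]\ge\liminf_n\mathbb P[\mathbf A_n\in U_O]\ge\mathbb P[(\vartheta(m),D(m))\in O],
$$

which is weak convergence. In the bootstrap case, apply the same argument along subsequences on which the conditional law of $\mathbf A_n$ converges almost surely. ∎

### B.4 Proof of Lemma 1

The function $[M(h)\vee M(-h)]/\sqrt h$ is non-decreasing and tends to zero at zero. So the set defining $h_s$ is a non-empty bounded interval starting at zero. It follows that $\bar m(u)=M_s(u)\vee M_s(-u)$ is at most $\sqrt u$ for $u<1$ and at least $\sqrt u$ for $u>1$. Since $\bar m(u)/u$ is non-decreasing, letting $u\to1$ gives the two inequalities.

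Each $M_s$ is monotone on each half-line, so Helly's theorem provides a subsequence converging pointwise in $[0,\infty]$. The limit is convex and inherits both inequalities, hence belongs to $\mathcal M$. ∎

### B.5 Proof of Theorem 1

By Lemma 1, it suffices to argue along subsequences on which $M_n\to m\in\mathcal M$.

*(i)* By the transformation rules of Section 1.1, the diagram $(\hat L_n^n,M_n+\hat G_n^n)$ on $J/h_n$ has slope $r_n\{\hat\theta_n-\theta_0(0)\}$ and gap $n\hat D_n/r_n$. Lemma A.3 gives

$$
\big(r_n\{\hat\theta_n-\theta_0(0)\},\ n\hat D_n/r_n\big)\rightsquigarrow(\vartheta(m),D(m)).\tag{B.4}
$$

Applied with $L_n=\mathrm{id}$ and $G_n=\sigma\mathbb B$, it shows that $(\vartheta(M_n),D(M_n))$ has the same limit. Part (i) follows from Lemma A.1 and Pólya's theorem.

*(ii)* By (B.4), $T_n\rightsquigarrow2\vartheta(m)D(m)$, whose distribution is continuous. Apply Lemma A.2 to $m/\sigma$.

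*(iii) and (iv).* Let $s=n\lambda_n^2$ and $h=h_s$. For $hv\in J$,

$$
\sqrt{n/h}\,(\tilde\Gamma_n^*-\hat\theta_n\hat\Phi_n)(hv)=M_s(v)+\hat G_n^{s,*}(v)+\lambda_n\hat G_n^s(v)-e_n\hat L_n^s(v),
$$

where $e_n=r_s\{\hat\theta_n-\theta_0(0)\}$. The process $\hat G_n^{s,*}+\lambda_n\hat G_n^s$ converges conditionally to $\sigma\mathbb B$ and is dominated by $M_s$. The last term only shifts the slope by $-e_n$. Thus, if $e_n=o_{\mathbb P}(1)$ and $M_s\to m'$, Lemma A.3 gives

$$
\big(\sqrt{nh_s}\,(\tilde\theta_n^*-\hat\theta_n),\ \sqrt{n/h_s}\,\tilde D_n^*\big)\rightsquigarrow_{\mathbb P}(\vartheta(m'),D(m')).\tag{B.5}
$$

In (iii), $s=0$ and $e_n=0$, and every limit point $m'$ of $M_0$ is flat. The first claim follows from Lemma A.2, and the second then follows from (3).

In (iv), $m'=m$ by Assumption C. Since $J$ is fixed and $h_n\to0$, we have $M(h_n)\vee M(-h_n)=\sqrt{h_n/n}$ for large $n$. With $v_n=h_n/h_s$, this gives

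$$
\frac{r_s}{r_n}=\frac{\lambda_n}{\sqrt{v_n}}=\frac{M_s(v_n)\vee M_s(-v_n)}{v_n}.
$$

Fix $\eta\in(0,1)$. Use the middle expression when $v_n\ge\eta$, and the last one, with convexity, when $v_n<\eta$. This shows that

$$\limsup_n\frac{r_s}{r_n}\le\frac{m(\eta)\vee m(-\eta)}{\eta},$$

which tends to zero with $\eta$. Hence $e_n=o_{\mathbb P}(1)$ by (i).

Now (B.4), (B.5) and Pólya's theorem give (4). For (5), note that

$$r_n\hat\rho_n(\tilde\theta_n^*-\hat\theta_n)=\{1+o_{\mathbb P}(1)\}\sqrt{nh_s}\,(\tilde\theta_n^*-\hat\theta_n),$$

and argue in the same way. ∎

### B.6 Proofs of Lemmas 2 and 3

*Lemma 2.* In both cases $M(h)\vee M(-h)>0$ for all $h>0$. Hence $h_s\to0$, and for large $s$,

$$
M(h_s)\vee M(-h_s)=\sqrt{h_s/s},\qquad M_s(v)=\frac{M(h_sv)}{M(h_s)\vee M(-h_s)}.
$$

In case (a), Karamata's theorem states that $\int_0^ux^q\ell(x)\,dx\sim u^{q+1}\ell(u)/(q+1)$. Therefore $M_s(\pm v)\to c_\pm v^{q+1}$ for $v>0$. If $\ell(u)$ is proportional to $\log^b(1/u)$, the first equation in the display gives $h_s\sim C'\{s\log^{2b}s\}^{-1/(2q+1)}$ for a constant $C'>0$. In (6), the powers of $s$ cancel and the ratio of logarithms tends to one.

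In case (b), for $\eta\in(0,1)$,

$$\eta u\,|\theta_0(\pm(1-\eta)u)-\theta_0(0)|\le M(\pm u)\le u\,|\theta_0(\pm u)-\theta_0(0)|.$$

So $\log M(\pm u)=-\{c_\pm+o(1)\}u^{-a}$. With $c=c_+\wedge c_-$, we get $h_s\sim(2c/\log s)^{1/a}$, which gives (6). We also get

$$\log M_s(\pm v)=h_s^{-a}\{c-c_\pm v^{-a}+o(1)\}.$$

Thus $M_s(\pm v)$ tends to $0$ for $0<v<(c_\pm/c)^{1/a}$ and to $\infty$ for larger $v$. ∎

*Lemma 3.* The function $d\mapsto\mathbb E[D(m)/(D(m)+d)]$ decreases strictly and continuously from one to zero. Let $d_m$ be the point where it equals $1/2$. By (B.5), $\sqrt{n/h_{n\lambda^2}}\,\hat d_n(\lambda)\to_{\mathbb P}d_m$ for both $\lambda=\lambda_n$ and $\lambda=\lambda_n^2$. Hence

$$\hat\rho_n=\{1+o_{\mathbb P}(1)\}\big(h_{n\lambda_n^4}/h_{n\lambda_n^2}\big)^{1/2},$$

and (6) yields the condition on $\hat\rho_n$ in Theorem 1(iv). ∎

### B.7 Proof of Lemma 4

For fixed $K$ and $h=K/n$, (D2) gives $\pm h\in J$ eventually and $nM(\pm h)^2=o(nh^2)=o(h)$. Hence $nh_n\to\infty$. From now on let $h=h_s\ge h_n$, and let $C'$ denote generic constants.

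We use two facts about the empirical process $\mathbb G_n$ over pointwise measurable VC-subgraph classes $\{g_v:|v|\le V\}$ of bounded index with envelope $F$. The classes and the sampling distribution may depend on $n$ (van der Vaart and Wellner, 1996, Theorems 2.14.1 and 2.11.1; see also Theorem 2.11.22).

- The maximal inequality $\mathbb E\sup_v|\mathbb G_ng_v|\le C'(\mathbb EF^2)^{1/2}$ holds.
- Suppose $\mathbb EF^2=O(1)$, $F$ satisfies Lindeberg's condition, $\mathbb E(g_v-g_{v'})^2\le C'|v-v'|$, and the covariances converge. Then $\mathbb G_ng_\cdot$ converges weakly to the corresponding Gaussian process.

Here $\hat G_n^s(v)=\mathbb G_ng_v$ with $g_v=h^{-1/2}U\iota_{hv}(X)$ and $F=h^{-1/2}|U|1(|X|\le hV,\,X\in I)$. By (D2), $\mathbb EF^2\le C'V$, $n^{-1}\mathbb EF^4\le C'V/(nh)\to0$, and the increment bound holds. Also, $\mathbb Eg_v=O(\sqrt h)$ and

$$\mathbb E[g_vg_{v'}]\to\sigma^2(|v|\wedge|v'|)1(vv'>0).$$

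So $\hat G_n^s\rightsquigarrow\sigma\mathbb B$. The maximal inequality and Markov's inequality give

$$
\mathbb P\Big[\sup_{|v|\ge K}\frac{|\hat G_n^s(v)|}{|v|}>\epsilon\Big]\le\sum_{j\ge0}\frac{C'(2^{j+1}K)^{1/2}}{\epsilon\,2^jK}=O(K^{-1/2}/\epsilon),\tag{B.6}
$$

which implies domination. The process $\hat L_n^s-\mathrm{id}$ is either zero or $(nh)^{-1/2}$ times the same empirical process with $U=1$. The maximal inequality therefore gives the rest of B($s$).

Under (D3), conditionally on the data, $\hat G_n^{s,*}$ has the law of $\mathbb B\circ\hat V_n$, where

$$\hat V_n(v)=(nh)^{-1}\sum_i\hat U_i^2\iota_{hv}(X_i).$$

With $U_i$ in place of $\hat U_i$, this sum has mean tending to $\sigma^2v$ and variance $O(1/(nh))$. By the triangle inequality, the replacement changes $|\hat V_n(v)|^{1/2}$ by at most $\max_i|\hat U_i-U_i|\cdot O_{\mathbb P}(1)$. Since $\hat V_n$ is monotone, $\hat V_n\to_{\mathbb P}\sigma^2\mathrm{id}$ locally uniformly. Hence $\hat G_n^{s,*}\rightsquigarrow_{\mathbb P}\sigma\mathbb B$.

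On the event $\max_i|\hat U_i-U_i|\le1$, Doob's inequality gives

$$\mathbb E^*\sup_{|v|\le V}\hat G_n^{s,*}(v)^2\le\frac4{nh}\sum_i(|U_i|+1)^21(|X_i|\le hV,\,X_i\in I).$$

The right side has mean at most $C'V$. So (B.6) holds for $\hat G_n^{s,*}$ on that event, whose probability tends to one. ∎

### B.8 Proofs of Corollaries 1 and 2

Take any sequence in $\mathcal P$. Pass to a subsequence along which $\theta_0(0)$ in Example 1, or $\sigma_0^2(0)$ in Example 2, converges to some $\sigma^2>0$.

Condition (D1) holds by construction. The function $f(x)\mathbb E[U^2|X=x]$ equals $\theta_0(x)$ in Example 1 and $\sigma_0^2(x)+\{\theta_0(x)-\theta_0(0)\}^2$ in Example 2, so (D2) holds. Lemma 4 and Theorem 1(i) give $\hat\theta_n-\theta_0(0)=o_{\mathbb P}(1)$.

This yields (D3), with bootstrap weights $1+\xi_i$. It also yields $\hat\sigma^2\to_{\mathbb P}\sigma^2$, using Chebyshev's inequality for the local average in Example 2. Now (3) gives (7), since the sequence was arbitrary.

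If $\theta_0$ is constant near zero and $J$ shrinks, then eventually $M_n=M_0$. All its limit points are flat, so coverage tends to $1-\alpha$ by Theorem 1(ii). ∎

### B.9 Proof of Theorem 2

Dividing by $\sigma$, we may assume $\sigma=1$. The diagram $(n\hat\Phi_n,\ n\hat\Gamma_n-n\theta_0(\mathsf x)\hat\Phi_n)$ has slope $\vartheta=\hat\theta_n-\theta_0(\mathsf x)$ and gap $D=n\hat D_n$. It consists of finitely many points $(v,m(v)+W(v))$ with integer $v$. Here $W$ is the two-sided partial sum process of the errors, ordered by $X_i$. Also, $m(v)\ge0$, being a sum of terms $|\theta_0(X_i)-\theta_0(\mathsf x)|$. Set $m=\infty$ elsewhere.

The functions $A_\pm$, defined with $W$ in place of $\mathbb B$, are finite, continuous, and strictly monotone where positive. They agree at any minimizer of their maximum, since otherwise a small change of $t$ would lower the maximum. Thus $A_+(\vartheta)=A_-(\vartheta)=D$.

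In (a), $W$ has the law of $\mathbb B$ restricted to the integers in the diagram, so Lemma A.2 applies.

In (b), Step 1 of its proof still applies, and $\tau_+$ is independent of $A_-$. The process $\exp[2t\{-W(-j)-tj\}]$, $j\ge0$, is a non-negative supermartingale starting at one. Its maximal inequality gives $\mathbb P[A_-(t)>d]\le e^{-2td}$. Conditioning on $\tau_+$ bounds $\mathbb P[2\vartheta D>c]$ by $e^{-c}$, and the other tail is symmetric. ∎

### B.10 Proof of Theorem 3

Write $p_n(\theta)=\mathbb P_\theta[\hat\theta_n\le\theta(0)]$, and suppose that $\hat p_n-p_n(\theta)=o_{\mathbb P}(1)$ for every non-decreasing Lipschitz $\theta$. Let $\mathcal F$ be the set of non-decreasing 2-Lipschitz functions that equal the identity near zero. Fix a non-zero, non-negative, 1-Lipschitz function $g$ supported on $[2,3]$, and put $g_n(x)=n^{-1/3}g(n^{1/3}x)$.

Let $\theta\in\mathcal F$. For large $n$, $\theta+g_n\in\mathcal F$, and both functions have $h_n=(4/n)^{1/3}$. Under $\theta$, $M_n(v)\to v^2$. Under $\theta+g_n$, $M_n(v)\to v^2+\gamma(v)$, where $\gamma$ is non-decreasing, vanishes for $v\le0$, and is positive for $v\ge2$.

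By Lemma 4 and (B.4), $p_n$ converges in each case to $\mathbb P[A_+(0)\ge A_-(0)]$. Under $\theta$ this equals $1/2$ by symmetry. Adding $\gamma$ cannot increase $A_+(0)$, and it strictly decreases $A_+(0)$ on the event, of positive probability, that the supremum is attained only beyond $2$. The variable $A_-(0)$ is independent of the right half of $\mathbb B$ and has support $[0,\infty)$. So $p_n(\theta+g_n)\to1/2-2\epsilon$ for some $\epsilon>0$ that does not depend on $\theta$.

The likelihood ratio of $\theta+g_n$ to $\theta$ has second moment $(\mathbb Ee^{g_n(X)^2})^n=O(1)$, because $n\|g_n\|_2^2=\|g\|_2^2$. Since $\hat p_n\to1/2$ in probability under $\theta$, the same holds under $\theta+g_n$. Therefore

$$
\mathbb P_{\theta+g_n}\big[|\hat p_n-p_n(\theta+g_n)|>\epsilon\big]\to1 .\tag{B.7}
$$

Let $\theta_1=\mathrm{id}$, $n_0=1$, and $\theta_{j+1}=\theta_j+g_{n_j}$. Choose $n_j\ge2^jn_{j-1}$ so large that $\theta_j$ is the identity on $[0,3n_j^{-1/3}]$ and the probability in (B.7), with $\theta=\theta_j$ and $n=n_j$, exceeds $1/2$.

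The limit $\theta_\infty$ is non-decreasing and Lipschitz, with $\theta_\infty(0)=0$. The perturbations have essentially disjoint supports, so

$$n_j\|\theta_\infty-\theta_{j+1}\|_2^2=n_j\|g\|_2^2\sum_{k>j}n_k^{-1}\to0.$$

The laws of samples of size $n_j$ under $\theta_\infty$ and $\theta_{j+1}$ therefore merge in total variation. It follows that

$$\liminf_j\mathbb P_{\theta_\infty}\big[|\hat p_{n_j}-p_{n_j}(\theta_\infty)|>\epsilon/2\big]\ge1/2,$$

a contradiction.

The same construction applies to $\mathbb P[T_n\le0]$. Indeed, for any non-decreasing Lipschitz function that is not constant near zero, Lemma 4 and Theorem 1(i) give $\mathbb P[\hat D_n=0]\to0$, and all functions used above are of this kind. ∎
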